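# The deep upper tail of the weak-noise KPZ equation from an area inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaudreau Lamarre, Lin and Tsai proved that the upper-tail rate function of the weak-noise KPZ equation is asymptotic to $\frac43\lambda^{3/2}$, and identified the conditional spacetime limit shape. We give a short proof of both theorems, with explicit error bounds. We start from the same Freidlin–Wentzell principle as they do. Both theorems then follow from one inequality of Alexandrov–Bakelman–Pucci type, proved by computing a $2\times2$ determinant.

## 1. Introduction

Let $\xi$ be spacetime white noise, and let $\mathcal Z_\varepsilon$ be the mild solution of
$$\partial_t\mathcal Z_\varepsilon=\tfrac12\partial_{xx}\mathcal Z_\varepsilon+\sqrt\varepsilon\,\xi\mathcal Z_\varepsilon,\qquad \mathcal Z_\varepsilon(0,\cdot)=\delta_0 .$$
Then $h_\varepsilon=\log\mathcal Z_\varepsilon$ is the narrow wedge solution of the KPZ equation with noise $\sqrt\varepsilon\,\xi$. For $\lambda>0$ put
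$$A_{\varepsilon,\lambda}=\{h_\varepsilon(2,0)+\log\sqrt{4\pi}\ge\lambda\},\qquad \Phi(\lambda)=-\lim_{\varepsilon\to0}\varepsilon\log\mathbb P[A_{\varepsilon,\lambda}],$$
$$h_{\varepsilon,\lambda}(t,x)=\lambda^{-1}h_\varepsilon(t,\sqrt\lambda\,x),\qquad
h_*(t,x)=\begin{cases}t/2-|x|,&|x|\le t,\\ -x^2/(2t),&|x|\ge t.\end{cases}$$

**Theorem.** *Let $\lambda\ge10^4$.*

*(a) We have*
$$\tfrac43\lambda^{3/2}-8\sqrt\lambda\,\log\lambda\ \le\ \Phi(\lambda)\ \le\ \tfrac43\lambda^{3/2}.$$

*(b) Let $\lambda^{-1/4}\le\kappa\le\frac12$, let $R>0$, and put $D=[\lambda^{-4},2]\times[-R,R]$. Then*
$$\limsup_{\varepsilon\to0}\ \varepsilon\log\mathbb P\Big[\sup_D|h_{\varepsilon,\lambda}-h_*|\ge16\kappa\ \Big|\ A_{\varepsilon,\lambda}\Big]\le-\kappa^2\lambda^{3/2}.$$

**Corollary** (Theorems 1.1 and 1.2 of [GLT]). *We have $\lim_{\lambda\to\infty}\lambda^{-3/2}\Phi(\lambda)=\frac43$. For every $\delta>0$,*
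$$\lim_{\lambda\to\infty}\lim_{\varepsilon\to0}\mathbb P\Big[\|h_{\varepsilon,\lambda}-h_*\|_{L^\infty([\delta,2]\times[-\delta^{-1},\delta^{-1}])}<\delta\ \Big|\ A_{\varepsilon,\lambda}\Big]=1 .$$

*Proof.* The first claim follows from (a). For the second we may assume $\delta\le2$. Apply (b) with $\kappa=\delta/16$ and $R=1/\delta$. The inner limit equals $1$ for every $\lambda\ge\max\{10^4,(16/\delta)^4\}$. ∎

### Previous results

The $\frac32$ law, the limit shape and the $\operatorname{sech}^2$ form of the optimal noise were predicted in the physics literature [KK, MKV, KMS]. Exact formulas were derived in [LMRS, KL]. Lin and Tsai [LT1] proved the Freidlin–Wentzell principle and left the deep upper tail open (their Remark 1.4). There are three rigorous approaches to it.

1. Gaudreau Lamarre, Lin and Tsai [GLT] proved the Corollary. They bound a time-dependent Schrödinger semigroup by ground state energies and apply the sharp Gagliardo–Nirenberg inequality. For the shape, they construct minimizers in an abstract Wiener space and symmetrize them by rearrangement inequalities. They then use a stability argument, an equicontinuity estimate and Laplace asymptotics for hitting times of a Brownian bridge.
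2. Tsai [T] solved the variational problem by inverse scattering. This gives the exact rate function and detailed estimates on the shape. For large $\lambda$ it requires an assumption on the poles of the reflection coefficients.
3. Lin and Tsai [LT2] obtained multipoint upper tails and spacetime shapes in a range of regimes that includes short times. They use high-moment asymptotics from a companion paper and a tree decomposition.

In related regimes, Ganguly and Hegde [GH] obtained the terminal-time shape from Gibbs resampling, and [DDV, DT] treat upper tails of the directed landscape.

### What is new

The new ingredient is Proposition 2, which has a simple geometric meaning. The planes $\theta x+\frac12\theta^2t+c$ solve the noiseless KPZ equation. Up to a logarithmic shift in $c$, the solution starts below every plane with $c>0$. The proposition says that *the cost of crossing a family of these planes is at least the area of that family in the $(\theta,c)$ plane*.

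To reach height $\lambda$ at $(2,0)$, the solution must cross all planes with $0<c<\lambda-\theta^2$. This parabolic segment has area $\frac43\lambda^{3/2}$. A nearly optimal noise therefore has almost nothing left to spend on the planes with $|\theta|\ge\sqrt\lambda$, and their lower envelope is the limit shape. This bounds the solution from above. The same bound for the time-reversed noise gives the bound from below.

Of the steps of [GLT] listed above, none is needed. In particular, we neither use nor reprove their intermediate result that the minimizers converge. The explicit error terms and the exponential bound in (b) come at no extra cost.

The contact-set method behind Proposition 2 is that of Alexandrov, Bakelman and Pucci, in the parabolic form due to Krylov [Kr] and Tso [Tso]. To my knowledge it has not previously been applied to this problem.

## 2. Preliminaries

Write $\|\cdot\|$ for the norm of $L^2=L^2([0,2]\times\mathbb R)$, and let $p(t,x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. For $\rho\in L^2$ and $0\le s<t\le2$, define
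$$K_\rho(s,y;t,x)=p(t-s,x-y)\,\mathbb E\exp\int_s^t\rho(r,b_r)\,dr,\qquad Z_\rho(t,x)=K_\rho(0,0;t,x),$$
where $b$ is a Brownian bridge from $(s,y)$ to $(t,x)$. This is the Feynman–Kac formula for the solution of
$$\partial_tZ=\tfrac12\partial_{xx}Z+\rho Z,\qquad Z(0,\cdot)=\delta_0.$$
Call $\rho$ *admissible* if $Z_\rho(2,0)\ge e^\lambda/\sqrt{4\pi}$.

We use one result about the stochastic equation. It is also the starting point of [GLT].

**Freidlin–Wentzell principle** ([LT1], Proposition 1.7(b), Theorem 1.1(a) and §1.2). *Let $Q=[a,2]\times[-R,R]$ with $0<a<2$ and $R>0$. For closed $F\subset C(Q)$ and open $G\subset C(Q)$,*
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P[\mathcal Z_\varepsilon\in F]\le-\inf_{Z_\rho\in F}\tfrac12\|\rho\|^2,\qquad
\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P[\mathcal Z_\varepsilon\in G]\ge-\inf_{Z_\rho\in G}\tfrac12\|\rho\|^2. \tag{1}$$
*The limit defining $\Phi(\lambda)$ exists, and*
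$$\Phi(\lambda)=\inf\{\tfrac12\|\rho\|^2:\rho\text{ admissible}\}. \tag{2}$$

Let $\tilde\rho(t,x)=\rho(2-t,x)$. The Markov property and time reversal of the bridge give
$$Z_\rho(t,x)=\int Z_\rho(s,y)K_\rho(s,y;t,x)\,dy\quad(0<s<t),\qquad K_\rho(s,y;2,0)=Z_{\tilde\rho}(2-s,y). \tag{3}$$
In particular, $\tilde\rho$ is admissible whenever $\rho$ is, and it has the same norm.

The following estimates are standard. The last is Khasminskii's lemma [Kh].

**Lemma 1.** *Let $\gamma=(t-s)^{1/4}\|\rho\|$. For all $x,y$:*

*(i) $\mathbb E\int_s^t|\rho(r,b_r)|\,dr\le\gamma$;*

*(ii) $K_\rho(s,y;t,x)\ge e^{-\gamma}p(t-s,x-y)$;*

*(iii) if $\gamma\le\frac12$, then $K_\rho(s,y;t,x)\le2p(t-s,x-y)$.*

*Proof.* The density $q_r$ of $b_r$ is Gaussian with variance $v_r=(r-s)(t-r)/(t-s)$. Hence
$$\int_s^t\!\!\int q_r(z)^2\,dz\,dr=\int_s^t\frac{dr}{2\sqrt{\pi v_r}}=\frac{\sqrt{\pi(t-s)}}2\le\sqrt{t-s}.$$
Cauchy–Schwarz gives (i), and Jensen's inequality then gives (ii).

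Given the path up to time $r$, the rest is a bridge over a shorter interval, to which (i) applies. Integrating out $r_n,\dots,r_1$ in turn, we get
$$\frac1{n!}\mathbb E\Big(\int_s^t|\rho(r,b_r)|\,dr\Big)^n=\mathbb E\int_{s<r_1<\dots<r_n<t}\prod_{i=1}^n|\rho(r_i,b_{r_i})|\,dr_i\le\gamma^n .$$
Summing over $n\ge0$ gives (iii). ∎

## 3. The area inequality

We use the elementary half of the area formula [EG, §3.3]. If $\Psi$ is a $C^1$ map from an open subset of $\mathbb R^2$ to $\mathbb R^2$, and $\Gamma$ is a closed subset of its domain, then
$$\operatorname{area}\Psi(\Gamma)\le\iint_\Gamma|\det D\Psi|.$$
Injectivity is not required.

**Proposition 2.** *Let $\rho\in L^2$ and $\tau\in(0,2)$ satisfy $\tau^{1/4}\|\rho\|\le\frac12$. Put $L=\frac12\log(1/\tau)$ and*
$$M(\theta)=\sup_{\tau\le t\le2,\ x\in\mathbb R}\Big[\log Z_\rho(t,x)-\theta x-\tfrac12\theta^2t\Big].$$
*Then*
$$\int_{\mathbb R}\big(M(\theta)-L\big)_+\,d\theta\ \le\ \tfrac12\|\rho\|^2 .$$

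*Proof.* First let $\rho\in C_c^\infty((0,2)\times\mathbb R)$, extended by zero to later times. Then $u=\log Z_\rho$ is smooth for $t>0$ and satisfies
$$u_t=\tfrac12u_{xx}+\tfrac12u_x^2+\rho,\qquad u\le\log p+2\|\rho\|_\infty. \tag{4}$$
Define
$$\Psi(t,x)=\big(u_x,\ u-xu_x-\tfrac12tu_x^2\big).$$
Its Jacobian is
$$J=\det\begin{pmatrix}u_{xt}&u_{xx}\\ u_t-\frac12u_x^2-(x+tu_x)u_{xt}&-(x+tu_x)u_{xx}\end{pmatrix}=-u_{xx}\big(u_t-\tfrac12u_x^2\big). \tag{5}$$
By (4),
$$J=\tfrac12\rho^2-\tfrac12(u_{xx}+\rho)^2\le\tfrac12\rho^2. \tag{6}$$

Let $\Gamma=\{(t,x)\in[\tau,2]\times\mathbb R:J\ge0\}$. We claim that $\Psi(\Gamma)$ contains every $(\theta,c)$ with $L<c<M(\theta)$.

Fix such a pair and put $w=u-\theta x-\frac12\theta^2t$. The set $\{w\ge c\}\cap([\tau,2]\times\mathbb R)$ is nonempty because $c<M(\theta)$. It is compact by the bound in (4). It does not meet the line $t=\tau$, since Lemma 1(iii) gives
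$$w(\tau,x)\le\log\frac2{\sqrt{2\pi\tau}}-\frac{(x+\theta\tau)^2}{2\tau}\le L<c .$$
Choose a point $(t,x)$ of this set with $t$ smallest. Then $w<c$ on $[\tau,t)\times\mathbb R$, so $w(t,\cdot)\le c$. At $(t,x)$ we therefore have
$$w=c,\qquad u_x=\theta,\qquad u_{xx}\le0,\qquad u_t\ge\tfrac12\theta^2 .$$
The first two relations say that $\Psi(t,x)=(\theta,c)$. By (5), the last three give $J(t,x)\ge0$. This proves the claim. Using (6), we conclude that
$$\int(M-L)_+\,d\theta\le\operatorname{area}\Psi(\Gamma)\le\iint_\Gamma J\le\tfrac12\|\rho\|^2 .$$

For general $\rho$, choose $\rho_n\in C_c^\infty((0,2)\times\mathbb R)$ with $\rho_n\to\rho$ in $L^2$ and $\|\rho_n\|\le\|\rho\|$. Let $M_n$ be the corresponding suprema. By Lemma 1(i), $\int\rho_n(r,b_r)\,dr\to\int\rho(r,b_r)\,dr$ in probability for each bridge. Fatou's lemma gives $Z_\rho\le\liminf Z_{\rho_n}$ pointwise, and hence $M\le\liminf M_n$. Fatou's lemma in $\theta$ completes the proof. ∎

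## 4. The $\frac32$ law: proof of (a)

From now on $\lambda\ge10^4$.

### Upper bound

We use the noise predicted in [KK, MKV, KMS], which is also the trial function of [GLT]. Put $\psi(x)=\operatorname{sech}(\sqrt\lambda\,x)$ and $\rho_*(t,x)=\lambda\psi(x)^2$. Then
$$\tfrac12\psi''+\rho_*\psi=\tfrac\lambda2\psi,\qquad\int\psi^2=\frac2{\sqrt\lambda},\qquad\tfrac12\|\rho_*\|^2=\tfrac43\lambda^{3/2}.$$
Let $B$ be a Brownian motion started at $0$. By Itô's formula, $\psi(B_t)\exp\big(\int_0^t\rho_*(r,B_r)\,dr-\lambda t/2\big)$ is a bounded martingale on $[0,1]$. Thus $\int Z_{\rho_*}(1,y)\psi(y)\,dy=e^{\lambda/2}$. By (3) and Cauchy–Schwarz,
$$Z_{\rho_*}(2,0)=\int Z_{\rho_*}(1,y)^2\,dy\ \ge\ \frac{\sqrt\lambda}2\,e^\lambda\ >\ \frac{e^\lambda}{\sqrt{4\pi}}. \tag{7}$$
So $\rho_*$ is admissible, and (2) gives $\Phi(\lambda)\le\frac43\lambda^{3/2}$.

### Lower bound

Let $\rho$ be admissible. We may assume $\|\rho\|\le2\lambda^{3/4}$, since otherwise $\frac12\|\rho\|^2>2\lambda^{3/2}$. Proposition 2 then applies with $\tau=\lambda^{-4}$ and $L=2\log\lambda$. Put
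$$H(t,x)=\frac1\lambda\log Z_\rho(t,\sqrt\lambda\,x),\qquad m(\theta)=\sup_{\lambda^{-4}\le t\le2,\ x\in\mathbb R}\Big[H(t,x)-\theta x-\tfrac12\theta^2t\Big],\qquad\ell=\frac{2\log\lambda}\lambda .$$
Since $M(\sqrt\lambda\,\theta)=\lambda m(\theta)$, the proposition reads
$$\int(m-\ell)_+\,d\theta\le\tfrac12\lambda^{-3/2}\|\rho\|^2.$$
Admissibility gives $H(2,0)\ge1-\ell$, so $m(\theta)-\ell\ge1-\theta^2-2\ell$. Using this on $[-1,1]$, we obtain
$$\frac43-4\ell+\int_{|\theta|\ge1}\big(m(\theta)-\ell\big)_+\,d\theta\ \le\ \frac{\|\rho\|^2}{2\lambda^{3/2}}. \tag{8}$$
Dropping the integral and applying (2) proves (a). ∎

## 5. The shape of every near-minimizer

The integral just dropped from (8) controls the shape.

**Proposition 3.** *Let $\lambda^{-1/4}\le\kappa\le\frac12$. Suppose that $\rho$ is admissible and $\frac12\|\rho\|^2\le(\frac43+\kappa^2)\lambda^{3/2}$. Then*
$$h_*-16\kappa<H\le h_*+4\kappa\qquad\text{on }[\lambda^{-4},2]\times\mathbb R .$$

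*Proof.* The hypothesis implies $\|\rho\|\le2\lambda^{3/4}$, so (8) holds. Since $\lambda\ge10^4$, we also have $4\ell\le\lambda^{-1/2}\le\kappa^2$ and $\kappa\lambda\ge\lambda^{3/4}\ge1000$.

**Step 1: the upper bound.** By (8),
$$\int_{|\theta|\ge1}(m-\ell)_+\,d\theta\le2\kappa^2 .$$
Fix $(t,x)\in[\lambda^{-4},2]\times\mathbb R$ and put $a=\max\{1,|x|/t\}$. Then $h_*(t,x)=\frac12a^2t-a|x|$ and $0\le at-|x|\le2$. For $0\le r\le\kappa$ take $\theta=\pm(a+r)$, with the sign chosen so that $\theta x\le0$. Then
$$\theta x+\tfrac12\theta^2t=h_*(t,x)+r(at-|x|)+\tfrac12r^2t\le h_*(t,x)+3r .$$
Hence $m(\theta)\ge H(t,x)-h_*(t,x)-3r$. Integrating over $r\in[0,\kappa]$ gives
$$\kappa\big(H(t,x)-h_*(t,x)-\tfrac32\kappa-\ell\big)\le2\kappa^2 .$$
Since $\ell\le\kappa/2$, this yields $H\le h_*+4\kappa$.

**Step 2: mass near the axis.** Fix $s\in[\kappa,2-\kappa]$, and let $\mu_s(dy)=\sqrt\lambda\,e^{\lambda H(s,y)}dy$. Define $\tilde H$ from $\tilde\rho$ as $H$ is defined from $\rho$. Admissibility and (3) give
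$$\frac{e^\lambda}{\sqrt{4\pi}}\le\int e^{\lambda\tilde H(2-s,y)}\mu_s(dy). \tag{9}$$
Step 1 applies to both $\rho$ and $\tilde\rho$, and $h_*(t,y)\le t/2-|y|$ everywhere. Therefore
$$H(s,y)\le\tfrac s2-|y|+4\kappa,\qquad\tilde H(2-s,y)\le1-\tfrac s2-|y|+4\kappa .$$
The region $|y|>4\kappa$ thus contributes to (9) at most
$$\sqrt\lambda\,e^{\lambda(1+8\kappa)}\int_{|y|>4\kappa}e^{-2\lambda|y|}\,dy=\frac{e^\lambda}{\sqrt\lambda}\le\frac{e^\lambda}{100}.$$
So the region $|y|\le4\kappa$ contributes at least $e^\lambda/4$. Using the bound on $\tilde H$ once more, we get
$$\mu_s([-4\kappa,4\kappa])\ge\tfrac14e^{\lambda(s/2-4\kappa)}. \tag{10}$$

**Step 3: the lower bound.** We have $2^{1/4}\|\rho\|+\log\sqrt{4\pi}\le3\lambda^{3/4}\le3\kappa\lambda$. So Lemma 1(ii) gives, for all $0\le s<t\le2$ and all $x,y$,
$$\frac1\lambda\log K_\rho(s,\sqrt\lambda\,y;t,\sqrt\lambda\,x)\ge-\frac{(x-y)^2}{2(t-s)}-3\kappa. \tag{11}$$

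If $|x|\ge t-2\kappa$, take $s=y=0$ in (11). Since $(t-|x|)_+\le\min\{t,2\kappa\}$,
$$H(t,x)\ge-\frac{x^2}{2t}-3\kappa=h_*(t,x)-\frac{(t-|x|)_+^2}{2t}-3\kappa\ge h_*(t,x)-4\kappa .$$

If $|x|<t-2\kappa$, take $s=t-|x|-\kappa$, which lies in $[\kappa,2-\kappa]$. For $|y|\le4\kappa$,
$$\frac{(x-y)^2}{2(t-s)}\le\frac{(|x|+4\kappa)^2}{2(|x|+\kappa)}\le\frac{|x|}2+8\kappa .$$
By (3), $e^{\lambda H(t,x)}=\int K_\rho(s,\sqrt\lambda\,y;t,\sqrt\lambda\,x)\,\mu_s(dy)$. Restrict this integral to $|y|\le4\kappa$ and apply (10) and (11):
$$H(t,x)\ge\frac s2-\frac{|x|}2-15\kappa-\frac{\log4}\lambda=h_*(t,x)-\frac{31}2\kappa-\frac{\log4}\lambda>h_*(t,x)-16\kappa .$$
This completes the proof. ∎

## 6. Conditioning: proof of (b)

Let $Q=[\lambda^{-4},2]\times[-R\sqrt\lambda,R\sqrt\lambda]$. Let $U$ be the set of $f\in C(Q)$ such that
$$e^{\lambda(h_*(t,x)-16\kappa)}<f(t,\sqrt\lambda\,x)<e^{\lambda(h_*(t,x)+16\kappa)}\qquad\text{for all }(t,x)\in D.$$
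Since $D$ is compact, $U$ is open. Hence
$$F=\{f\in C(Q):f(2,0)\ge e^\lambda/\sqrt{4\pi}\}\setminus U$$
is closed. The conditional probability in (b) equals $\mathbb P[\mathcal Z_\varepsilon\in F]/\mathbb P[A_{\varepsilon,\lambda}]$.

By Proposition 3, every $\rho$ with $Z_\rho\in F$ satisfies $\frac12\|\rho\|^2>(\frac43+\kappa^2)\lambda^{3/2}$. So (1) gives
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P[\mathcal Z_\varepsilon\in F]\le-\big(\tfrac43+\kappa^2\big)\lambda^{3/2}.$$
By (7), $Z_{\rho_*}$ lies in the open set $\{f:f(2,0)>e^\lambda/\sqrt{4\pi}\}$. So (1) also gives
$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P[A_{\varepsilon,\lambda}]\ge-\tfrac43\lambda^{3/2}.$$
Subtracting proves (b). ∎
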